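\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{float}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[authoryear]{natbib}
\newtheorem{obs}{Observation}
\newtheorem{ass}{Assumption}
\newtheorem{res}{Result}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pf}{\noindent Proof: }
\newcommand{\epf}{\hfill{$\square$}\medskip}

\begin{document}

\title{An Ellsberg paradox for learning under ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Recursive models are the standard way to combine ambiguity aversion with learning. We consider a decision maker who bets on a sequence of draws, evaluates bets by backward induction, and does not care whether a bet starts with the first draw or the second. Under regularity conditions, and with no functional form assumed, we prove that a lasting memory of the data forces the sure-thing principle. For draws from an urn we obtain a complete de Finetti theorem: either the decision maker never learns anything, or the preference is an additive mixture over urn compositions. With learning, recursive multiple priors reduce to subjective expected utility, and dynamic variational preferences reduce to multiplier preferences. The surviving model explains the dominated Ellsberg choices reported by Kuzmics, Rogers and Zhang, but cannot explain Ellsberg's three-color choices.
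\end{abstract}

\newpage

\section{Introduction}

People who face unknown odds usually get to see some data before they act. A theory of the behavior identified by \citet{ellsberg} therefore has to be a theory of learning as well. The leading candidates are recursive. The decision maker (DM) evaluates a plan by backward induction and applies an ambiguity-sensitive criterion at each step, as in \citet{es03a,es07}, \citet{mmr} and \citet{kmm}.

An experiment of \citet{krz}, henceforth KRZ, shows why such a theory is needed. Their subjects specify a bet for each outcome of two draws from an ambiguous urn. The most common plan is to follow the sample when the two draws agree, and to take an objective 49\% chance when they do not. Another available plan does at least as well for every composition of the urn, and strictly better whenever both colors are present. This rules out the models that respect such dominance. KRZ leave open which model could explain both their data and Ellsberg's. Recursive models, which need not respect this dominance, are the natural place to look.

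In this paper we determine which recursive preferences are compatible with a minimal understanding of the sampling process: a bet is worth the same whether it is placed on draws $1,\dots,m$ or on draws $2,\dots,m+1$. We call this \emph{stationarity}. We also assume continuity, strict monotonicity in payoffs, and that the DM expects every finite pattern to appear eventually. We do not assume probabilities, convexity, differentiability, or any independence axiom.

Our main finding (Result \ref{res:main}) is that such a DM obeys the sure-thing principle for all events, unless every sample can be extended to one that erases the effect of an initial draw exactly. The finding covers any finite number of colors, and applies to learning about a changing hidden state as well as a fixed parameter.

For an urn it is natural to require the same indifference after every history. We then obtain a complete classification (Result \ref{res:urn}). Either the DM never learns, and any attitude to ambiguity is possible, or the preference is an additive mixture over urn compositions. A DM who makes Ellsberg's three-color choices must, therefore, value a bet on Green the same after a thousand green draws as after a thousand yellow ones.

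The classification also answers the question left by KRZ, within the class we study. If the ranking of bets on events does not depend on the stakes, their modal subject must maximize \emph{second-order expected utility} over sequences of draws, with an exchangeable belief. This model generates the two-color Ellsberg choice and accommodates 26 of their 27 subjects.

Section \ref{sec:design} describes the decision problem and the assumptions. Section \ref{sec:theory} contains the main arguments, and Section \ref{sec:results} derives the findings from them. Section \ref{sec:disc} discusses the findings, Section \ref{sec:lit} relates them to earlier work, and Section \ref{sec:concl} concludes. The Appendix corrects a claim of KRZ about Savage acts and proves a topological fact.

\section{The Decision Problem} \label{sec:design}

Balls are drawn one at a time, with colors in a finite set $S$, where $|S|\ge2$. A \emph{history} is a finite, possibly empty, sequence of colors. We write $hk$ for $h$ followed by $k$, and say that $hk$ \emph{extends} $h$. An \emph{event} is a subset of $S^\infty$ that depends on finitely many draws. An \emph{act} is a function $f:S^\infty\to[0,1]$ that depends on finitely many draws. As in \citet{aa}, a payoff can be read as the objective probability of winning a prize. It can equally be read as money or utility.

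Let $\F_m=[0,1]^{S^m}$ be the set of acts that depend on the first $m$ draws, and let $\F=\bigcup_m\F_m$. Numbers denote constant acts. The \emph{continuation} of $f$ after $h$ is the act $f_h(\omega)=f(h\omega)$. We write $[g,h,f]$ for the act obtained from $f$ by replacing its continuation after $h$ with $g$. For an event $E$, the act $[x,E,f]$ pays $x$ on $E$ and agrees with $f$ elsewhere. The DM has a preference $\succeq$ on $\F$.

\begin{ass} \label{ass:reg}
The preference is complete, transitive, and continuous on each $\F_m$. If $f\ge g$ and $f\ne g$, then $f\succ g$.
\end{ass}

Each act then has a unique certainty equivalent $V(f)\in[0,1]$, and $V$ is continuous and strictly increasing on each $\F_m$. Monotonicity here refers to sequences of draws. We do not assume monotonicity with respect to urn compositions, which is the property that KRZ test.

\begin{ass} \label{ass:rec}
The preference is \emph{recursive}: for every history $h$ and all acts $g,g'$, the ranking of $[g,h,f]$ and $[g',h,f]$ does not depend on $f$.
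\end{ass}

This is dynamic consistency together with consequentialism, required only for the order in which the draws arrive. It defines a conditional preference $\succeq_h$ over continuations, with certainty equivalent $V_h$. This preference again satisfies Assumptions \ref{ass:reg} and \ref{ass:rec}, and its own conditional after $k$ is $\succeq_{hk}$. Replacing continuations by their certainty equivalents gives
\begin{equation} \label{eq:rec}
V_h(f)=V_h\Big(\big(V_{ha}(f_a)\big)_{a\in S^m}\Big)\qquad\text{for all } h,f,m.
\end{equation}

For a nonempty history $w$, cut the draws into consecutive blocks of length $|w|$. Let $Z_n^w$ be the event that none of the first $n$ blocks equals $w$, so that $Z_0^w=S^\infty$.

\begin{ass} \label{ass:recur}
The preference is \emph{recurrent}: $V([x,Z_n^w,c])\to c$ as $n\to\infty$, for every nonempty $w$ and all $x,c\in[0,1]$.
\end{ass}

For a Bayesian facing an urn, this says that every color is present with probability one. For a recursive multiple-priors DM, it holds whenever the one-step probabilities are bounded away from zero.

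Let $Tf(s_1,s_2,\dots)=f(s_2,s_3,\dots)$. This is the act that discards one draw and then applies $f$.

\begin{ass} \label{ass:stat}
The preference is \emph{stationary}: $Tf\sim f$ for every act $f$.
\end{ass}

For an urn we use the following stronger version.

\begin{ass} \label{ass:spread}
The preference is \emph{spreadable}: $Tf\sim_h f$ for every act $f$ and every history $h$.
\end{ass}

Given Assumptions \ref{ass:reg} and \ref{ass:rec}, this is equivalent to requiring that an act in $\F_m$ keep its value when it is applied to any draws $i_1<\dots<i_m$. Indeed, inserting a discarded draw after date $n$ replaces each $f_a$, $a\in S^n$, by $Tf_a$. Conversely, $[Tf,h,0]$ arises from $[f,h,0]$ by such an insertion. Spreadability follows from indifference to permutations of the draws. It also follows from indifference between acts that have the same winning probability under every urn composition. It never asks the DM to reverse the order of two draws.

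We say that the DM \emph{learns} if $V_h\ne V$ for some $h$. The DM has a \emph{lasting memory} if there is a history $w_0$ such that, for every $w$ extending $w_0$, we have $V_{sw}\ne V_w$ for some color $s$. The difference may be arbitrarily small, and may vanish as $w$ grows. In particular, memory is lasting if the first draw matters and updating never merges two distinct preferences.

Finally, the preference is \emph{additive} if it is represented by
\begin{equation} \label{eq:add}
U(f)=\sum_{a\in S^m}u_a(f(a)),\qquad f\in\F_m,
\end{equation}
where the $u_a$ are continuous and strictly increasing, with $u_a(0)=0$, $u_\emptyset(1)=1$ and $u_a=\sum_s u_{as}$. For an event $E$, viewed as a subset of $S^m$, we put $u_E=\sum_{a\in E}u_a$. An additive preference satisfies the sure-thing principle: the ranking of two acts that agree on an event does not depend on what they pay there.

\section{Theory} \label{sec:theory}

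Assumptions \ref{ass:reg}--\ref{ass:stat} are in force throughout this section. We show that additivity after a single history implies additivity at the outset, and then that a lasting memory produces such a history.

We use the following theorem of \citet{debreu} and \citet{gorman}. Take a continuous, strictly increasing preference on a product of at least three compact intervals. Suppose every pair of coordinates is \emph{separable}, meaning that the ranking of its values does not depend on the remaining coordinates. Then the preference is represented by a sum of continuous, strictly increasing functions of single coordinates. These are unique up to additive constants and a common positive factor.

Hence a preference that satisfies Assumption \ref{ass:reg} is additive as soon as every pair in $S^m$ is separable for every $m\ge2$. Uniqueness makes the normalized representations for different $m$ consistent. Given a pair $a,b\in S^m$, write $(\xi,\eta,z)$ for the act that pays $\xi$ at $a$, $\eta$ at $b$, and the vector $z$ elsewhere. Define the continuous function $d=d(\xi,\eta,z)$ by
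\begin{equation} \label{eq:d}
(d,d,z)\sim(\xi,\eta,z).
\end{equation}
The pair is separable if and only if $d$ does not depend on $z$.

\begin{obs} \label{obs:small}
Let $h$ be any history.

(i) $V_h([x,Z_n^w,f])\to V_h(f)$ for every nonempty $w$, act $f$ and $x\in[0,1]$.

(ii) Let $t^n$ denote $n$ draws of color $t$. Then $V_h([g,t^n,c])-c\to0$, uniformly in $g\in\F$ and $c\in[0,1]$.
\end{obs}

\pf For (i), by monotonicity it suffices to take $x\in\{0,1\}$. Let $x=1$, the other case being symmetric. For a constant $c$ and $k\in S^{|h|}$, the values $V_k([1,Z_n^w,c])$ decrease to some $\ell(k)\ge c$. Stationarity and \eqref{eq:rec} give $V(g)=V\big((V_k(g))_{k\in S^{|h|}}\big)$ for every act $g$. Taking $g=[1,Z_n^w,c]$ and passing to the limit yields $c=V(\ell)$. Hence $\ell(k)=c$ for all $k$, which proves (i) for constant acts. Now let $f$ depend on the first $j$ blocks. After $j$ blocks, the continuation of $[x,Z_n^w,f]$ is either $c$ or $[x,Z_{n-j}^w,c]$, where $c$ is the corresponding payoff of $f$. So (i) follows from \eqref{eq:rec}.

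For (ii), take a color $s\ne t$. The act $[g,t^n,c]$ lies between $[0,Z_n^s,c]$ and $[1,Z_n^s,c]$. The values of these two acts are continuous in $c$ and converge monotonically to $c$. By Dini's theorem they converge uniformly. \epf

The next observation recovers the initial preference from any one of its conditionals. Fix a nonempty history $w$ and write $Z_j=Z_j^w$. For an act $f$ define
\[
f^0=f,\qquad c_n=V_w(f^n),\qquad f^{n+1}=[c_n,w,T^{|w|}f^n].
\]
Thus $f^n$ pays $c_{n-j}$ on $Z_{j-1}\setminus Z_j$, for $j=1,\dots,n$. On $Z_n$ it applies $f$ to the draws after the $n$-th block. The sequence $(c_n)$ depends only on $f$, $w$ and $V_w$.

\begin{obs} \label{obs:renew}
The sequence $c_n$ converges to $V(f)$. Consequently, two preferences that satisfy Assumptions \ref{ass:reg}--\ref{ass:stat} and have the same conditional after some history are equal.
\end{obs}

\pf The act $f^{n+1}$ arises from $T^{|w|}f^n$ by replacing one continuation with its certainty equivalent. By stationarity, therefore, $V(f^n)=V(f)$ for all $n$.

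Let $\gamma=\limsup c_n$. Choose a subsequence $n_i$ along which $c_{n_i}\to\gamma$ and, for each $j\ge1$, $c_{n_i-j}$ converges to some $\gamma_j\le\gamma$. Let $g_J^x$ pay $\gamma_j$ on $Z_{j-1}\setminus Z_j$ for $j\le J$, and $x$ on $Z_J$. Bounding $f^{n_i}$ by $0$ and $1$ on $Z_J$ and letting $i\to\infty$, we get
\[
\gamma\le V_w(g_J^1)\qquad\text{and}\qquad V(g_J^0)\le V(f)\le V(g_J^1).
\]
Suppose that $\gamma_j<\gamma$ for some $j$. Let $e$ pay $\gamma_j$ on $Z_{j-1}\setminus Z_j$ and $\gamma$ elsewhere. Then $g_J^1\le[1,Z_J,e]$ for $J\ge j$. Observation \ref{obs:small}(i) gives $\gamma\le V_w(e)<\gamma$, a contradiction. So $g_J^x=[x,Z_J,\gamma]$, and recurrence yields $V(f)=\gamma$. The symmetric argument shows that $V(f)=\liminf c_n$. \epf

\begin{obs} \label{obs:back}
If $\succeq_w$ is additive for some history $w$, then $\succeq$ is additive.
\end{obs}

\pf We may take $w$ nonempty. Let \eqref{eq:add} represent $\succeq_w$, and put $\psi_j=u_{Z_j}$. Then $\psi_0(V_w(g))=U(g)$ for every act $g$. In particular $\psi_j(1)\to0$, by Observation \ref{obs:small}(i). For $f\in\F_m$, evaluating $f^n$ gives
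\[
\psi_0(c_n)=\sum_{j=1}^n(\psi_{j-1}-\psi_j)(c_{n-j})+r_n(f),\qquad r_n(f)=\sum_{a\in S^m}u_{Z_na}(f(a)).
\]
Here $Z_na$ is the event that $Z_n$ occurs and the next $m$ draws are $a$. Define
\[
A_n(f)=\sum_{j=0}^n\psi_j(c_{n-j}).
\]
The previous identity says that $A_0=r_0$ and $A_n=A_{n-1}+r_n$. So $A_n$ is a sum of functions of single coordinates of $f$.

Suppose $V(f)>V(g)$. By Observation \ref{obs:renew} there are $x>y$ and $N$ such that $c_n(f)\ge x$ and $c_n(g)\le y$ for $n\ge N$. For such $n$, consider the terms of $A_n(f)-A_n(g)$. The term $j=0$ is at least $\psi_0(x)-\psi_0(y)>0$, and all terms with $j\le n-N$ are nonnegative. Each of the remaining $N$ terms is at least $-\psi_{n-N}(1)$, which tends to zero. Hence $A_n(f)>A_n(g)$ for all large $n$.

If some pair were not separable, we would have $d(\xi,\eta,z)>\delta>d(\xi,\eta,z')$ for some $\xi,\eta,z,z',\delta$. For large $n$ this gives $A_n(\xi,\eta,z)>A_n(\delta,\delta,z)$ and $A_n(\xi,\eta,z')<A_n(\delta,\delta,z')$. That is impossible for a sum of functions of single coordinates. \epf

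A \emph{continuum} is a nonempty compact connected subset of a Euclidean space. A continuum of acts is a continuum in some $\F_m$. We need a standard form of the intermediate value theorem, which is proved in the Appendix.

\begin{obs} \label{obs:cross}
Let $K,L$ be continua and let $H:K\times L\to\mathbb{R}$ be continuous. Suppose that $l_0,l_1\in L$ satisfy $H(k,l_0)<0<H(k,l_1)$ for all $k\in K$. Then for any $k_0,k_1\in K$ there is a continuum $\Gamma\subseteq K\times L$ on which $H=0$ and which meets both $\{k_0\}\times L$ and $\{k_1\}\times L$.
\end{obs}

We come to the central step. Stationarity and \eqref{eq:rec} give
\begin{equation} \label{eq:pareto}
V(f)=V\big((V_s(f))_{s\in S}\big).
\end{equation}
So $V$ aggregates in two ways: across branches of the tree, by \eqref{eq:rec}, and across the opinions $V_s$ about one and the same act, by \eqref{eq:pareto}. Two such aggregations are known to force additivity when all the values involved can be varied independently. Here they need not be. The opinions may satisfy unknown relations, and we have no derivatives with which to describe them. The proof finds a set of opinions that can be held fixed so that $V$ and one other opinion must move together.

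\begin{obs} \label{obs:core}
If the DM has a lasting memory, then $\succeq_w$ is additive for some history $w$.
\end{obs}

\pf Let $I=S\cup\{0\}$, where $0$ stands for the empty history, so that $V_{0v}=V_v$. For $R\subseteq I$ and $i\in I$, say that $R$ \emph{fixes} $i$ at the history $v$ if $V_{iv}$ is constant on every continuum of acts on which all the $V_{rv}$, $r\in R$, are constant. We proceed in six steps.

\medskip
Step 1: Choice of $w$. By \eqref{eq:rec}, $V_{iv}([g,v',c])$ is a continuous, strictly increasing function of $V_{ivv'}(g)$. So $V_{ivv'}$ is constant on a continuum $K$ if and only if $V_{iv}$ is constant on the continuum $\{[g,v',c]:g\in K\}$. It follows that if $R$ fixes $i$ at $v$, it does so at every extension of $v$.

Take $w_0$ from the definition of lasting memory. Among its extensions, choose $w$ to maximize the number of pairs $(R,i)$ such that $R$ fixes $i$. The relation is then the same at $w$ and at all its extensions, and we simply say that $R$ fixes $i$.

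\medskip
Step 2: Small variations exist at every level. Suppose $R$ does not fix $i$. Let $v$ extend $w$, let $x\in(0,1)$ and let $\varepsilon>0$. We claim that there is a continuum of acts $K$ such that
\begin{itemize}
\item $V_{rv}$ is constant on $K$ for each $r\in R$;
\item the interval $V_{iv}(K)$ has $x$ in its interior;
\item $|V_{i'v}-x|<\varepsilon$ on $K$ for every $i'\in I$.
\end{itemize}
Fix a color $t$ and $0<\delta<\min\{\varepsilon/2,x,1-x\}$. By Observation \ref{obs:small}(ii), choose $n$ such that $|V_{i'v}([g,t^n,c])-c|<\delta$ for all $i',g,c$. Since $R$ does not fix $i$ at $vt^n$, there is a continuum $K'$ on which the $V_{rvt^n}$, $r\in R$, are constant and $V_{ivt^n}$ is not. Pick $g^*\in K'$ whose value is interior to $V_{ivt^n}(K')$. The continuous function $c\mapsto V_{iv}([g^*,t^n,c])$ is below $x$ at $c=0$ and above $x$ at $c=1$. Choose $c$ at which it equals $x$, so that $|c-x|<\delta$. Then $K=\{[g,t^n,c]:g\in K'\}$ has the three properties.

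\medskip
Step 3: If $\{s\}$ fixes $0$, then $V_{sw}=V_w$. Take a nonconstant act $g$ and let $y=V_{sw}(g)\in(0,1)$. Let $K$ be the segment between $g$ and the constant act $y$, and let $L=[-1,1]$. Let $F(k,l)$ be the act $k+l$ with payoffs truncated to $[0,1]$. Apply Observation \ref{obs:cross} to $H=V_{sw}(F)-y$, with $k_0=g$ and $k_1=y$. At these two points $H$ vanishes only for $l=0$. So $F(\Gamma)$ is a continuum that contains $g$ and $y$, and on which $V_{sw}$ is constant. Hence $V_w(g)=V_w(y)=y$.

\medskip
Step 4: The set $D=\{s\in S:V_{sw}\ne V_w\}$ fixes $0$. This set is nonempty because memory is lasting. Applying \eqref{eq:pareto} to $[g,w,0]$ and $[g',w,0]$ shows that
\begin{equation} \label{eq:pareto2}
V_{sw}(g)\le V_{sw}(g')\text{ for all $s$, strictly for some $s$}\quad\Longrightarrow\quad V_w(g)<V_w(g').
\end{equation}
Suppose $D$ does not fix $0$, and take a color $t$. There is a continuum $K$ on which the $V_{swt}$, $s\in D$, are constant and $V_{wt}$ is not. The set $\{V_w([k,t,c]):k\in K\}$ is a nondegenerate interval whose endpoints are continuous in $c$. For nearby $c<c'$ the two intervals overlap. So there are $k,k'\in K$ such that $g=[k,t,c]$ and $g'=[k',t,c']$ satisfy $V_w(g)=V_w(g')$. For $s\notin D$ this means that $V_{sw}(g)=V_{sw}(g')$. For $s\in D$ we have $V_{sw}(g)<V_{sw}(g')$, since $V_{swt}(k)=V_{swt}(k')$ and $c<c'$. This contradicts \eqref{eq:pareto2}.

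\medskip
Step 5: Two values that move together. Take a minimal subset of $D$ that fixes $0$. It is nonempty, since $V_w$ is not constant on the segment of constant acts. Write it as $R\cup\{j\}$ with $j\notin R$. Then
\begin{itemize}
\item[(a)] neither $R$ nor $\{j\}$ fixes $0$;
\item[(b)] $R\cup\{j\}$ fixes $0$;
\item[(c)] $R\cup\{0\}$ fixes $j$.
\end{itemize}
Property (a) follows from minimality and Step 3, and (b) holds by construction.

Suppose that (c) fails, and take distinct colors $s,t$. By Step 2 there is a continuum $L$ on which $V_{wt}$ and the $V_{rwt}$, $r\in R$, are constant, and which contains $l_0,l_1$ with $V_{jwt}(l_0)<\frac12<V_{jwt}(l_1)$. By (a) and Step 2 there is a continuum $K$ on which the $V_{rws}$, $r\in R$, are constant and $V_{jws}$ is as close to $\frac12$ as we wish, and which contains $k_0,k_1$ with $V_{ws}(k_0)\ne V_{ws}(k_1)$.

Let $F(k,l)$ continue with $k$ after $s$, with $l$ after $t$, and with $\frac12$ after any other color. If $V_{jws}$ is close enough to $\frac12$ on $K$, Observation \ref{obs:cross} applies to $H=V_{jw}(F)-\frac12$. On the continuum $F(\Gamma)$, the values $V_{jw}$ and $V_{rw}$, $r\in R$, are constant. But $V_w$ is not, because its continuation value after $s$ varies while the others do not. This contradicts (b).

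\medskip
Step 6: Every pair is separable under $\succeq_w$. Fix $m\ge2$ and distinct $a,b\in S^m$. Write $W(\xi,\eta,z)=V_w((\xi,\eta,z))$, and define $d$ by \eqref{eq:d} for $\succeq_w$. Fix $z$ with all entries in $(0,1)$, and fix $e\in S^m\setminus\{a,b\}$.

Since $\{j\}$ does not fix $0$, Step 2 gives a continuum on which $V_{jwe}$ is constant and $V_{we}$ covers a neighborhood of $z_e$. Let $z'$ differ from $z$ only at $e$, with $z_e'$ in this neighborhood. There are then acts $g,g'$ with
\begin{equation} \label{eq:swap}
V_{we}(g)=z_e,\qquad V_{we}(g')=z_e',\qquad V_{jwe}(g)=V_{jwe}(g').
\end{equation}
We claim that $W(\cdot,\cdot,z')$ is constant on each level set of $W(\cdot,\cdot,z)$ in $(0,1)^2$.

The level set at a value $y$ is the graph of a function $\eta(\xi)$ on the interval $\{\xi\in(0,1):W(\xi,0,z)<y<W(\xi,1,z)\}$. It suffices to show that $W(\xi,\eta(\xi),z')$ is constant near each point $\xi_0$ of this interval. Since $R$ does not fix $0$, Step 2 gives a continuum $L$ on which the $V_{rwb}$, $r\in R$, are constant, and which contains $l_0,l_1$ with $V_{wb}(l_0)<\eta(\xi_0)<V_{wb}(l_1)$. It also gives a continuum $K$ on which the $V_{rwa}$, $r\in R$, are constant, and for which $N=V_{wa}(K)$ is an arbitrarily small interval with $\xi_0$ in its interior. For $N$ small enough, Observation \ref{obs:cross} applies to
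\[
H(k,l)=W(V_{wa}(k),V_{wb}(l),z)-y.
\]
Choose $k_0,k_1$ that attain the endpoints of $N$. Since $\Gamma$ is connected, the pairs $(V_{wa}(k),V_{wb}(l))$ with $(k,l)\in\Gamma$ are exactly the pairs $(\xi,\eta(\xi))$ with $\xi\in N$.

Let $F(k,l)$ continue with $k$ after $a$, with $l$ after $b$, with $g$ after $e$, and with the constants given by $z$ after the other histories in $S^m$. Define $F'(k,l)$ in the same way with $g'$ in place of $g$. By \eqref{eq:rec}, each $V_{rw}$, $r\in R$, is constant on $F(\Gamma)$ and constant on $F'(\Gamma)$. On $F(\Gamma)$ we also have $V_w=y$, so $V_{jw}$ is constant there by (c). By \eqref{eq:swap}, $V_{jw}(F'(k,l))=V_{jw}(F(k,l))$, so $V_{jw}$ is constant on $F'(\Gamma)$. By (b), $V_w$ is constant on $F'(\Gamma)$. This says that $W(\xi,\eta(\xi),z')$ is constant on $N$, and proves the claim.

For $(\xi,\eta)\in(0,1)^2$ and $d=d(\xi,\eta,z)$, the points $(\xi,\eta)$ and $(d,d)$ lie in the same level set of $W(\cdot,\cdot,z)$. The claim gives $d(\xi,\eta,z')=d$. Thus $d$ is locally constant in each entry of $z$ on the open cube, and so does not depend on $z$ there. By continuity the same holds on the closed cube. Every pair is separable, and $\succeq_w$ is additive. \epf

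\section{Findings} \label{sec:results}

\begin{res} \label{res:main}
A preference that satisfies Assumptions \ref{ass:reg}--\ref{ass:stat} and has a lasting memory is additive. In particular, it satisfies the sure-thing principle, at the outset and after every history.
\end{res}

\pf Combine Observations \ref{obs:core} and \ref{obs:back}. The conditional after $h$ is represented by $\sum_a u_{ha}(f(a))$. \epf

For an urn no condition on memory is needed. For $\theta\in\Delta(S)$, let $\theta(a)$ and $\mathbb{E}_\theta$ denote the probability of the history $a$ and the expectation under independent draws from $\theta$.

\begin{res} \label{res:urn}
A preference satisfies Assumptions \ref{ass:reg}--\ref{ass:recur} and \ref{ass:spread} if and only if it has at least one of the following two forms.

(i) \emph{No learning.} There is a continuous, strictly increasing $M:[0,1]^S\to[0,1]$ with $M(c,\dots,c)=c$ such that
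\[
V(f)=M\big((V(f_s))_{s\in S}\big)\qquad\text{for all }f.
\]

(ii) \emph{Additive mixture.} The preference is represented by
\[
U(f)=\int\mathbb{E}_\theta[\phi_\theta(f)]\,d\mu(\theta).
\]
Here $\mu$ is a probability measure on the interior of $\Delta(S)$. The functions $\phi_\theta:[0,1]\to[0,1]$ are nondecreasing and measurable in $\theta$, and $\int\theta(a)\phi_\theta(x)\,d\mu(\theta)$ is continuous and strictly increasing in $x$ for every history $a$.
\end{res}

\pf Suppose the assumptions hold. If $V_s=V$ for every color $s$, then \eqref{eq:rec} gives (i). Otherwise take $s$ with $V_s\ne V$. The preference $\succeq_s$ is recurrent by Observation \ref{obs:small}(i), and stationary by Assumption \ref{ass:spread}. Observation \ref{obs:renew} therefore implies that $V_{sw}\ne V_w$ for every $w$. So memory is lasting, and Result \ref{res:main} gives the representation \eqref{eq:add}.

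By Kolmogorov's extension theorem there is a probability measure $Q$ on $S^\infty\times[0,1]$ with $Q(E\times[0,x])=u_E(x)$. Applying the acts in $\F_m$, $m\ge2$, to draws $i_1<\dots<i_m$ and then evaluating $U$ gives a second normalized additive representation on $\F_m$. By uniqueness it equals the first. So, for each $x$, the finite measure $Q(\cdot\times[0,x])$ is invariant under passing to subsequences of the draws.

The theorem of \citet{rn} states that such a measure is a mixture of i.i.d.\ laws. The mixing measure is then the distribution of the limiting color frequency $\Theta$. Let $\mu$ be the distribution of $\Theta$ under $Q$, and let $\phi_\theta$ be the conditional distribution function of the last coordinate given $\Theta=\theta$. Then $u_a(x)=\int\theta(a)\phi_\theta(x)\,d\mu$. Recurrence gives $\int(1-\theta(t))^n\,d\mu=u_{Z_n^t}(1)\to0$ for each color $t$, so $\mu$ is concentrated on the interior. This is (ii).

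Conversely, under (i), Assumptions \ref{ass:reg} and \ref{ass:rec} hold with $V_h=V$ for all $h$, and $V(Tf)=M(V(f),\dots,V(f))=V(f)$. The numbers $y_n=V([x,Z_n^w,c])$ satisfy $y_{n+1}=V([c,w,y_n])$. This continuous map moves every $y\ne c$ to a point strictly between $y$ and $c$, so $y_n\to c$.

Under (ii), Assumptions \ref{ass:reg} and \ref{ass:rec} are immediate. Discarding draws does not change $\mathbb{E}_\theta$, which gives Assumption \ref{ass:spread}. Finally, $|U([x,Z_n^w,c])-U(c)|\le\int(1-\theta(w))^n\,d\mu\to0$. \epf

The familiar classes of preferences reduce further.

\begin{res} \label{res:forms}
Let Assumptions \ref{ass:reg}--\ref{ass:stat} hold. Suppose that the DM has a lasting memory, or that the DM learns and Assumption \ref{ass:spread} holds.

(i) Suppose that for all events $E,E'$ the ranking of $[x,E,0]$ and $[x,E',0]$ is the same for all $x>0$. Then the preference is represented by the second-order expected utility $\mathbb{E}_P[\phi(f)]$, with $\phi$ continuous and strictly increasing.

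(ii) Suppose that $V(f+c)=V(f)+c$ whenever $f$ and $f+c$ are acts. Then $V(f)=\mathbb{E}_P[f]$, or $V(f)=-\lambda^{-1}\log\mathbb{E}_P[e^{-\lambda f}]$ for some $\lambda\ne0$.

(iii) If, in addition to the hypothesis of (ii), $V(\alpha f)=\alpha V(f)$ for $\alpha\in(0,1)$, then $V(f)=\mathbb{E}_P[f]$.

In each case $P$ is a stationary probability measure, and it is exchangeable under Assumption \ref{ass:spread}.
\end{res}

\pf Under either hypothesis the preference is additive, as shown above. For $x>0$ let $P_x$ be the probability measure with $P_x(E)=u_E(x)/u_\emptyset(x)$. The uniqueness argument in the last proof shows that $P_x$ is stationary, and exchangeable under Assumption \ref{ass:spread}.

For (i), note first that $P_x$ has no atoms. The shifts of an atom have at least its mass, so there are finitely many of them and the atom is eventually periodic. It therefore omits some pattern $w$, whereas $P_x(Z_n^w)\to0$ by recurrence. Now suppose $P_x(E)>P_y(E)$. By Lyapunov's theorem the range of $(P_x,P_y)$ is convex, so some Borel set has the same probability under both measures, strictly between these two numbers. Approximating this set gives an event $E'$ with $P_x(E)>P_x(E')$ and $P_y(E)<P_y(E')$, contrary to the hypothesis. So all the $P_x$ equal one measure $P$, and we take $\phi=u_\emptyset$.

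For (ii), let $0<c<1$. Both $U(f)$ and $U(f+c)$ represent the preference on $[0,1-c]^{S^m}$. By uniqueness,
\[
u_a(x+c)=\kappa(c)u_a(x)+u_a(c)\qquad\text{for }x\le1-c,
\]
with $\kappa(c)>0$. Summing over $a$ shows that $\kappa$ is continuous and does not depend on $m$. Exchanging $x$ and $c$ shows that $(\kappa-1)/u_a$ is constant on $(0,1)$. If $\kappa\equiv1$, each $u_a$ solves Cauchy's equation and is linear. Otherwise each $u_a$ is proportional to $\kappa-1$, and the display becomes $\kappa(x+c)=\kappa(x)\kappa(c)$. Then $\kappa(x)=e^{-\lambda x}$ with $\lambda\ne0$, which gives the stated form.

For (iii), the forms in (ii) satisfy $V(\alpha f)/\alpha\to\mathbb{E}_P[f]$ as $\alpha\to0$. \epf

The hypothesis of (i) is a weak form of Savage's postulate P4. With payoffs in utility units, variational preferences satisfy the hypothesis of (ii). They are concave, so they reduce to expected utility or to the multiplier preferences of \citet{hs01}. Maxmin, Choquet and $\alpha$-maxmin preferences satisfy the hypothesis of (iii), and reduce to subjective expected utility.

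We now turn to the experiment of KRZ, in which $S=\{G,Y\}$. A \emph{decision rule} lists one bet for each of the histories $GG,GY,YG,YY$. Bet $G$ (or $Y$) pays $1$ if the third draw is green (or yellow), and $0$ otherwise. Bet $W$ is placed on a separate urn with known odds and has payoff $0.49$. The modal rule in the data is $GWWY$.

\begin{res} \label{res:data}
Let Assumptions \ref{ass:reg}--\ref{ass:recur} and \ref{ass:spread} and the hypothesis on stakes in Result \ref{res:forms}(i) hold. If $GWWY$ is optimal and the DM is not indifferent among all rules, then the preference is represented by
\begin{equation} \label{eq:soeu}
U(f)=\int\mathbb{E}_\theta[\phi(f)]\,d\mu(\theta),\qquad\phi(0)=0,\quad\phi(1)=1,
\end{equation}
with $\mu$ nondegenerate and $\phi(0.49)\ge\frac12$. Across all preferences of the form \eqref{eq:soeu} with nondegenerate $\mu$ on $(0,1)$, at most 20 of the 81 rules can be optimal. The rules that can be optimal include the choices of 26 of the 27 subjects of KRZ.
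\end{res}

\pf By \eqref{eq:rec}, a rule is optimal if and only if each of its bets is optimal after the corresponding history. If the DM does not learn and $GWWY$ is optimal, then all three bets, and hence all rules, are indifferent. So the DM learns, and Result \ref{res:forms}(i) gives \eqref{eq:soeu} with nondegenerate $\mu$.

Let $q=\phi(0.49)$ and let $p_h$ be the posterior probability of green after $h$. The bets $G,W,Y$ are then worth $p_h$, $q$ and $1-p_h$. So $W$ can be optimal only if $q\ge\frac12$. We have $p_{GG}>p_{GY}=p_{YG}>p_{YY}$. With the bets ordered as $G>W>Y$, an optimal rule $abcd$ must therefore satisfy $a\ge b\ge d$ and $a\ge c\ge d$. There are 10 such rules with $b=c$ and 10 with $b\ne c$. Table \ref{tab:data} gives parameters for each observed rule other than $GYWW$. \epf

\begin{table}[H]
\centering
\begin{tabular}{c|c|c|c|c}
Decision rule & Subjects & Prior $\mu$ & $(p_{GG},p_{GY},p_{YY})$ & $q$\\
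\hline
$GWWY$ & 13 & uniform & $(3/4,\,1/2,\,1/4)$ & 0.60\\
$GGGY$ & 5 & Beta$(2,1)$ & $(4/5,\,3/5,\,2/5)$ & 0.49\\
$WWWW$ & 3 & uniform & $(3/4,\,1/2,\,1/4)$ & 0.80\\
$GGYY$ or $GYGY$ & 3 & uniform & $(3/4,\,1/2,\,1/4)$ & 0.49\\
$WWWY$ & 1 & Beta$(1,2)$ & $(3/5,\,2/5,\,1/5)$ & 0.70\\
$GGGG$ & 1 & Beta$(4,1)$ & $(6/7,\,5/7,\,4/7)$ & 0.49\\
$GYWW$ & 1 & none & &\\
\end{tabular}
\caption{\label{tab:data} The rules observed by KRZ, and parameters that make them optimal}
\end{table}

\section{Discussion} \label{sec:disc}

\paragraph{Interpretation} The DM in \eqref{eq:soeu} updates by Bayes' rule, but values an objective chance differently from an equal subjective one. The function $\phi$ is applied after each sequence of draws. The static smooth ambiguity model applies it to $\mathbb{E}_\theta[f]$ instead, and so respects the dominance that most of the subjects violate. With a symmetric prior, \eqref{eq:soeu} predicts $W$ after a mixed sample exactly when it predicts $W$ with no sample. Of the 17 subjects of KRZ who chose $W$ after both mixed samples, 15 said they would also choose it with no sample. We regard this, and Table \ref{tab:data}, as a consistency check and not as a test.

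\paragraph{A further paradox} Ellsberg's three-color choices violate the sure-thing principle on a single draw. By Result \ref{res:urn}, no preference that satisfies our assumptions for an urn can combine these choices with any response to data. The same conclusion follows from a violation of the sure-thing principle after any history, even one that concerns only colors whose frequencies the DM is not learning about.

\paragraph{Timing} Payoffs are terminal, so stationarity has nothing to do with impatience. It does exclude a taste for, or an aversion to, seeing a draw on which nothing depends. Recursive models of learning under ambiguity, such as those of \citet{es07}, \citet{kmm} and \citet{jm}, do not impose it. For finitely many observations and terminal payoffs, Result \ref{res:main} shows that no choice of functional form or initial beliefs can add it while keeping Assumptions \ref{ass:reg}--\ref{ass:recur}, a lasting memory, and a violation of the sure-thing principle. Our proof uses arbitrarily long bets, and gives no bound on the number of draws needed to expose the conflict.

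\paragraph{Memory} Learning alone is not enough in Result \ref{res:main}. For each color $s$, let $M_s(x)$ be the minimum of $p\cdot x$ over a compact set of strictly positive probability vectors, and let the DM use $M_s$ for the next draw whenever the last draw was $s$. The map $x\mapsto(M_s(x))_s$ shrinks $\max x-\min x$ by a fixed factor, so its iterates converge to a constant $M(x)$. Using $M$ for the first draw gives a stationary recursive maxmin preference. This DM can react to data, but forgets everything except the last draw.

\paragraph{Recurrence} Assumption \ref{ass:recur} cannot be dropped. With three colors, let $V^*$ have the form in Result \ref{res:urn}(i), with
\[
M(x,y,z)=\tfrac13x+\tfrac49\min\{y,z\}+\tfrac29\max\{y,z\}.
\]
Call the first color $G$, and let $V(f)=\frac12f(G,G,\dots)+\frac12V^*(f)$. This preference is spreadable and recursive. After a run of $G$'s its conditional is a reweighted average of the same two terms, and after any other history it is $V^*$. So the DM learns. Yet $(\frac14,0,0)\succ(0,1,0)$ and $(\frac14,0,1)\prec(0,1,1)$. Here the ambiguity concerns only colors whose appearance ends all learning.

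\section{Related Literature} \label{sec:lit}

The closest paper is \citet{eseo11}. They establish a trade-off between indifference to permutations, dynamic consistency and ambiguity, and respond by relaxing symmetry for experiments that are ordered in time. Under permutation symmetry, recursivity in one order of the draws implies recursivity in every order. This supplies the overlapping separable events to which the theorem of \citet{gorman} applies. Stationarity and spreadability do not supply them: the IID model of \citet{es03b}, which is the maxmin case of Result \ref{res:urn}(i), satisfies both and is not additive. In our results additivity comes from learning.

\citet{elb} derive probabilistic sophistication from dynamic consistency with respect to all events, and \citet{bdm} derive state-dependent expected utility from consistency with respect to all sub-$\sigma$-algebras. Fixing one filtration, as in \citet{es03a}, is the usual way to avoid such conclusions. \citet{ks} work with one filtration and obtain expected utility and entropic forms, but assume that the value of an act depends only on its distribution under a given probability. \citet{ssg} study the limits of dynamic consistency within the smooth model. \citet{str13} links ambiguity attitudes to preferences over the timing of information. \citet{hs22} discuss a tension between dynamic consistency and statistical admissibility.

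De Finetti theorems for ambiguity-sensitive preferences are given by \citet{eseo10}, \citet{cmmm}, \citet{adc} and \citet{kms}. They rest on permutation symmetry or stronger invariance conditions, together with mixture axioms or dominance conditions. Result \ref{res:urn} is a counterpart of the theorem of \citet{rn} for recursive preferences. It shows that spreadability implies exchangeability whenever the DM learns, although the implication fails in general.

Second-order expected utility is studied by \citet{neilson}. \citet{str11} axiomatizes multiplier preferences by imposing the sure-thing principle on variational preferences, and the functional equation in Result \ref{res:forms}(ii) is the standard one that also appears there. Our contribution is to derive that principle. \citet{hashidate} determines when a two-layer entropic criterion reduces to a multiplier preference.

Two ideas in the proofs have well-known sources. That aggregation along two dimensions forces additivity is the theme of \citet{mp} and \citet{zuber}. Observation \ref{obs:core} obtains such a conclusion with no assumption on the range of attainable values, beyond the fact that two of the preferences remain distinct. Observations \ref{obs:renew} and \ref{obs:back} adapt the return-time decomposition of \citet{kac} and the proof of the renewal theorem by \citet{efp} to nonlinear evaluations.

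\section{Conclusion} \label{sec:concl}

Recursive models were designed to let a DM be sensitive to ambiguity, plan consistently, and learn. Under our regularity conditions, a DM who also does not care which draws a bet is placed on must either ignore all data or obey the sure-thing principle. What can coexist with learning is a difference between the attitudes to objective and subjective chances. That difference is enough to explain the two-color Ellsberg choice together with the choices in KRZ. A model of learning that is also to explain the three-color choices has to give up backward induction, or let a discarded draw change the value of a bet.

\appendix

\section{Exchangeability in a Savage style state space}

Observation 3 in the appendix of KRZ appears to conflict with Result \ref{res:data}. It concerns acts $f(a,r)\in\{0,1\}$, where $a\in\{G,Y\}^3$ records the ambiguous draws and $r$ is the color, white or red, drawn from the known urn. It assumes transitivity, indifference to permutations of the three draws, and a strict preference for moving a prize from $(a,\text{white})$ to $(a,\text{red})$. It concludes, in particular, that the rule $GGYY$ is strictly preferred to $GWWY$.

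That statement is incorrect. Let $P$ be the exchangeable measure with a uniform prior, and let $\phi$ be strictly increasing with $\phi(0)=0$, $\phi(0.49)=0.6$ and $\phi(1)=1$. Consider
\[
U(f)=\sum_aP(a)\,\phi\big(0.49f(a,\text{white})+0.51f(a,\text{red})\big).
\]
This preference is invariant under permutations. It satisfies the condition on moving prizes because $\phi(0.51)>\phi(0.49)$. A mixed sample has probability $\frac13$, so
\[
U(GWWY)-U(GGYY)=\tfrac13(0.6-0.5)>0.
\]
The argument in KRZ exchanges the first two draws only in the states with a red ball, whereas their assumption covers permutations applied to all states at once. The dominance results in their main text are not affected.

\section{Proof of Observation \ref{obs:cross}}

The theorem of \citet{browder} implies that for a continuous $\Phi:[0,1]^2\to[0,1]$, the set $\{(x,y):\Phi(x,y)=y\}$ contains a continuum that meets both $x=0$ and $x=1$.

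Extend $H$ continuously to the ambient Euclidean space. The open $1/n$-neighborhood of a continuum is path connected. So there is a path $\alpha_n$ from $k_0$ to $k_1$ within $1/n$ of $K$, and a path $\beta_n$ from $l_0$ to $l_1$ within $1/n$ of $L$. For large $n$, compactness implies that $H_n(x,y)=H(\alpha_n(x),\beta_n(y))$ is negative at $y=0$ and positive at $y=1$. Let $\Phi(x,y)$ be $y-H_n(x,y)$ truncated to $[0,1]$. By these signs, $\Phi(x,y)=y$ holds exactly when $H_n(x,y)=0$.

Browder's theorem gives a continuum of zeros of $H_n$ that meets $x=0$ and $x=1$. Let $\Gamma_n$ be its image under $(x,y)\mapsto(\alpha_n(x),\beta_n(y))$. The continua $\Gamma_n$ are uniformly bounded, so a subsequence converges in the Hausdorff metric to a continuum $\Gamma$. This set lies in $K\times L$, satisfies $H=0$, and meets both $\{k_0\}\times L$ and $\{k_1\}\times L$. \epf

\end{document}
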